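# Near-Linear Connectivity Preservers for Directed Networks

Claude

*Autonomous unpublished manuscript*

## Abstract

Many networks contain far more links than they need to stay robustly connected. Every undirected graph on $n$ nodes has a subgraph with fewer than $kn$ edges that preserves all edge-connectivities up to $k$. In a directed graph, two nodes are $k$-connected if there are $k$ edge-disjoint paths between them in each direction. For this notion, the best size bounds we know of are $O(k4^k n\log n)$ and $O(n\sqrt{kn})$. They leave open whether near-linear size is compatible with a polynomial dependence on $k$.

We answer this question affirmatively. Every directed graph has a subgraph with $O(kn\log n)$ edges and the same $k$-connected components, which is optimal up to the logarithmic factor. All connectivities up to $k$ can be preserved simultaneously with $O(k^2n\log n)$ edges. Both bounds hold for every edge-minimal solution, so greedy deletion achieves them in polynomial time. The proof resembles the counting of necessary edges that was used to bound the density of equilibria in temporal network creation games.

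## 1 Introduction

A basic task in network design is to discard links without losing the guarantees that a network offers. Two features of real networks make this harder:

* (i) links can often be used in only one direction, while communication needs routes both ways;
* (ii) links can fail, so several disjoint routes are required.

Either feature alone is well understood. Strong connectivity can be preserved with at most $2(n-1)$ edges, and undirected connectivity up to $k$ with at most $k(n-1)$ edges [Nagamochi and Ibaraki, 1992].

When both are present, the disjoint routes between two well-connected nodes may run through poorly connected parts of the network. Many different groups of nodes can depend on the same part, each needing its own edges there. Hoppenworth, Saranurak and Wang [2025] proved that $O(k4^k n\log n)$ edges always suffice, and also that $O(n\sqrt{kn})$ edges do. The known lower bound is $\Omega(kn)$. Already for $k=\log n$, both upper bounds exceed it by a polynomial factor in $n$. We show that this polynomial gap is not real.

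### 1.1 Our Approach

Our proof resembles the argument of Bilò et al. [2023] that equilibria of temporal network creation games have $O(n^{3/2})$ edges. They assign to each edge a target for which it is *necessary*. They then forbid a small configuration of necessary edges around a common *hub*, because the hub would let one route replace another. Finally, they show that every dense network has such a hub.

We also count necessary edges, with a small edge cut as the hub. If the routes that need some edges into a node all pass through a hub of $t$ edges, then there are at most $t$ such edges (Lemma 3).

Most of the work lies in finding the hubs. A balanced small cut can serve as a hub for the whole network. If there is none, we show that, with few exceptions, each necessary edge lies behind a small cut together with the pair that needs it. The resulting regions may overlap heavily, and we separate them by an exchange argument.

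### 1.2 Our Contribution

Our main result (Theorem 9) is that a directed graph has at most $64\,i\,n\log_2 n$ edges whose deletion lowers the connectivity of some pair from $i$ to $i-1$. This yields the following bounds.

| Preserved information | Previous upper bound | This paper | Lower bound |
|---|---|---|---|
| $k$-connected components | $O(n\min\{k4^k\log n,\sqrt{kn}\})$ | $O(kn\log n)$ | $kn$ |
| all connectivities up to $k$ | $O(n\min\{k4^k\log n,\sqrt{kn}\})$ | $O(k^2n\log n)$ | $kn$ |

The first bound determines the optimal size up to a factor $O(\log n)$, for every $k<n$. The second replaces the exponential dependence on $k$ by a quadratic one, and it improves on $O(n\sqrt{kn})$ for $k=o(n^{1/3}/\log^{2/3}n)$. We do not determine the optimal exponent of $k$ in the second row.

### 1.3 Related Work

Several special cases have linear bounds. Lovász [1973] showed that all connectivities *from one root* can be preserved up to $k$ with in-degree at most $k$. If the whole graph is $k$-connected, then $2k(n-1)$ edges suffice by the branching theorem of Edmonds [1973]. Georgiadis et al. [2016] gave linear-size subgraphs for $k=2$. Requiring routes in both directions is essential: for one-directional demands, $n$ pairs can already force polynomially more than $n$ edges [Abboud and Bodwin, 2018].

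For general $k$, one line of work uses *fault-tolerant* preservers, which keep the strong components under every set of $k$ edge failures. Chakraborty and Choudhary [2020] obtained such preservers with $\tilde O(k2^kn^{2-1/k})$ edges, and Hoppenworth et al. [2025] improved this to $O(k4^kn\log n)$. These objects can require $\Omega(2^kn)$ edges [Baswana et al., 2018], so this route cannot give our bounds.

We use several known techniques. The uncrossing in Lemma 3 is a variant of the argument for Lovász's theorem, and Lemmas 6 and 7 uncross minimum cuts in the tradition of Gomory and Hu [1961]. The distinction between balanced cuts and unbreakable sets goes back to Kawarabayashi and Thorup [2011] and Cygan et al. [2019]; Hoppenworth et al. use unbreakable sets in directed graphs as well. The exchange in Lemma 5 resembles the isolating-cut argument of Dahlhaus et al. [1994]. Apart from Menger's theorem, our proofs use no earlier result as a black box.

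### 1.4 Model and Notation

**Digraphs and Cuts.** Let $G=(V,E)$ be a digraph with $n\ge2$ nodes. Parallel edges are allowed and loops are not. An edge $(a,b)$ has *tail* $a$ and *head* $b$. Logarithms are to base 2.

For $X\subseteq V$, let $d^-(X)$ and $d^+(X)$ be the numbers of edges entering and leaving $X$. Comparing the contribution of each edge to both sides gives the standard identity

$$d^-(A)+d^-(B)=d^-(A\cap B)+d^-(A\cup B)+m(A,B),\tag{1}$$

where $m(A,B)$ counts the edges, in either direction, between $A\setminus B$ and $B\setminus A$. In particular, $d^-$ is submodular.

A set *splits* another set if it contains some but not all of its elements. When we contract sets of nodes, we drop loops, keep all other edges, and identify node sets of the contracted graph with their preimages in $V$.

**Connectivity.** Let $\lambda(u,v)$ be the maximum number of edge-disjoint paths from $u$ to $v$. By Menger's theorem, it is the minimum of $d^-(T)$ over all $T$ with $v\in T$ and $u\notin T$. The *connectivity* of the pair is $\kappa(u,v)=\min\{\lambda(u,v),\lambda(v,u)\}$.

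A set that splits $\{u,w\}$ also splits $\{u,v\}$ or $\{v,w\}$. Hence "$u=v$ or $\kappa(u,v)\ge i$" is an equivalence relation. Its classes are the *$i$-connected components*.

**Certificates and Preservers.** A spanning subgraph $H$ of $G$ is a *$k$-certificate* if it has the same $k$-connected components as $G$. It is a *$k$-connectivity preserver* if it is an $i$-certificate for every $i\le k$.

## 2 Necessary Edges and Minimal Subgraphs

In this section, we reduce our problem to counting necessary edges, and we identify a configuration that they cannot form.

**Definition 1 (necessary edge).** An edge $e=(a,b)$ is *$i$-necessary* if there are nodes $u,v$ and a set $T$ with

$$\lambda(u,v)=i\le\lambda(v,u),\qquad b,v\in T,\qquad a,u\notin T,\qquad d^-(T)=i.$$

We call $(u,v,T)$ a *witness* for $e$.

Minimal solutions consist of such edges, even for arbitrary symmetric requirements.

**Proposition 2.** *Let $r$ assign a nonnegative integer to every unordered pair of nodes. Let $H$ be edge-minimal subject to $\kappa_H\ge r$. Then every edge of $H$ is $i$-necessary in $H$ for some positive value $i$ of $r$.*

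*Proof.* Let $e$ be an edge of $H$. By minimality, there is an ordered pair $(u,v)$ with $\lambda_{H-e}(u,v)<i$, where $i=r(\{u,v\})$. Menger's theorem gives a set $T$ with $v\in T$ and $u\notin T$ that is entered by fewer than $i$ edges of $H-e$. Since $\lambda_H(u,v)\ge i$, the edge $e$ enters $T$ and $d_H^-(T)=\lambda_H(u,v)=i$. Finally, $\lambda_H(v,u)\ge i$ by feasibility. ∎

From now on, we fix a digraph $G$ and an integer $i\ge1$, and we write *necessary* for $i$-necessary. We fix one witness per necessary edge. The letters $a,b,u,v,T$ always refer to the edge under discussion and its witness.

The *support* of a necessary edge is $\{a,b,u,v\}$. For $W\subseteq V$, let $N(W)$ be the set of necessary edges whose support lies in $W$.

We call the $i$-connected components *blocks*, so $u$ and $v$ lie in the same block. A set $X$ is *thin* if $d^-(X)<i$ or $d^+(X)<i$. By Menger's theorem,

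$$\text{a thin set splits no block.}\tag{2}$$

Reversing all edges preserves blocks, thin sets and supports. It turns a witness $(u,v,T)$ for $(a,b)$ into the witness $(v,u,V\setminus T)$ for $(b,a)$. We refer to this as *symmetry*.

The next lemma describes our forbidden structure. The edges entering $U$ form the hub.

**Lemma 3.** *Let $U\subseteq V$ satisfy $d^-(U)\le t$.*

1. *Each node is the head of at most $t$ necessary edges with $a\in U$ and $u\notin U$.*
2. *Each node is the tail of at most $t$ necessary edges with $b\notin U$ and $v\in U$.*

*Proof.* Part 2 follows from part 1 by symmetry, applied to $V\setminus U$.

For part 1, let $e_1,\dots,e_s$ be the edges in question with head $b$, and let $a_1,\dots,a_s$ be their tails. Let $G'=G-\{e_1,\dots,e_s\}$, and define

$$g(X)=d^-_{G'}(X)+|\{j: a_j\notin X\}|.$$

The function $g$ is submodular. It agrees with $d^-$ on all sets containing $b$, and $g(U)\le t$.

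Let $X$ be an inclusion-minimal minimizer of $g$ among the subsets of $U$. We claim that $X$ contains no $a_j$. This gives $s\le g(X)\le g(U)\le t$.

Suppose that $a_j\in X$, and let $(u,v,T)$ be the witness of $e_j$. The set $T\cup X$ contains $b$ and $v$ but not $u$. Therefore $g(T\cup X)\ge i=g(T)$, and submodularity gives $g(T\cap X)\le g(X)$. Since $a_j\notin T$, the set $T\cap X$ is a proper subset of $X$. This contradicts the choice of $X$. ∎

It follows that few necessary edges are lost when we divide the network along a small cut.

**Lemma 4.** *Let $U$ be a union of blocks with $d^-(U)\le t$. For every $W\subseteq V$, at most $3t|W|$ edges of $N(W)$ have a support that is split by $U$.*

*Proof.* We may assume $W\neq\emptyset$. At most $t$ edges enter $U$. Consider any other edge whose support is split. For this edge, $b\in U$ implies $a\in U$.

If $u,v\notin U$, then $a$ or $b$ lies in $U$, and hence $a\in U$. Lemma 3(1) allows at most $t|W|$ such edges. If $u,v\in U$, then $a$ or $b$ lies outside $U$, and hence $b\notin U$. Lemma 3(2) allows at most $t|W|$ such edges. ∎

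## 3 Existence and Properties of Hubs

We now show how to find hubs when no balanced thin set exists. We begin with a general way to separate overlapping thin sets.

**Lemma 5.** *Let $\mathcal Z$ be a family of thin sets in a digraph $D$. There is an edge set $\Gamma$ such that*

1. *every strong component of $D-\Gamma$ that meets a member of $\mathcal Z$ is contained in some member of $\mathcal Z$;*
2. *for every $Z\in\mathcal Z$, fewer than $i$ edges of $\Gamma$ have both ends in $Z$.*

*Proof.* The set of all edges has property 1. Let $\Gamma$ be a smallest set with property 1, and fix $Z\in\mathcal Z$.

Let $\partial Z$ be the set of edges entering $Z$ or the set of edges leaving $Z$, chosen so that $|\partial Z|<i$. Obtain $\Gamma'$ from $\Gamma$ by removing all edges with both ends in $Z$ and adding $\partial Z$.

Every strong component of $D-\Gamma'$ is contained in $Z$ or disjoint from $Z$. In the second case, none of its edges belongs to $\Gamma$, so it lies inside a strong component of $D-\Gamma$. Thus $\Gamma'$ has property 1, and $|\Gamma'|\ge|\Gamma|$. So at most $|\partial Z|<i$ edges were removed. ∎

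For the rest of this section, fix a nonempty set $W\subseteq V$ and let $\mu(X)=|X\cap W|/|W|$. Call $X$ *small* if $\mu(X)<1/4$. We assume that $W$ is *unbreakable*, meaning that every thin set is small or has a small complement. Equivalently,

$$\text{every thin set }X\text{ with }\mu(X)\le 3/4\text{ is small.}\tag{3}$$

Suppose that a node $y$ lies in a small set with fewer than $i$ entering edges. Let $X_y$ be such a set with the fewest entering edges and, subject to this, the fewest nodes. For all other nodes, $X_y$ is undefined.

**Lemma 6.** *Suppose that $X_y$ is defined.*

1. *Every small set $X$ containing $y$ has $d^-(X)\ge d^-(X_y)$. The inequality is strict if $X\subsetneq X_y$.*
2. *If $z\in X_y$, then $X_z$ is defined, $d^-(X_z)\le d^-(X_y)$, and $X_z\subseteq X_y$.*

*Proof.* Part 1 follows from the definition. The first two claims of part 2 hold because $X_y$ is a candidate for $X_z$.

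Suppose that $X_z\not\subseteq X_y$. Part 1, applied to $z$, gives $d^-(X_z\cap X_y)>d^-(X_z)$. By (1), we get $d^-(X_z\cup X_y)<d^-(X_y)<i$. Since $\mu(X_z\cup X_y)<1/2$, this union is small by (3). It contains $y$, which contradicts part 1. ∎

Next, we show that the head of a necessary edge usually determines a small set that contains its whole support.

**Lemma 7.** *For every node $b$, all but at most $5i$ of the necessary edges with head $b$ and $\mu(T)\le1/2$ satisfy the following: $X_b$ is defined, $a\in X_b$, and $X_u=X_v=X_b$.*

*Proof.* Let $f(X)=d^-(X)+4i\,\mu(X)$, and let $X^0$ be an inclusion-minimal minimizer of $f$ among the sets containing $b$. Then $d^-(X^0)\le f(V)=4i$.

Discard the edges with head $b$ that enter $X^0$. If $X_b$ is defined, also discard those that enter $X_b$. This discards at most $5i$ edges. Let $e=(a,b)$ be a remaining necessary edge with $\mu(T)\le1/2$.

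*Step 1: $T$ is small and $X_b$ is defined.* Since $a\in X^0\setminus T$, the set $T\cap X^0$ is a proper subset of $X^0$ that contains $b$. Hence $f(T\cap X^0)>f(X^0)$, that is,

$$d^-(T\cap X^0)>d^-(X^0)+4i\,\mu(X^0\setminus T).$$

By (1),

$$0\le d^-(T\cup X^0)<i-4i\,\mu(X^0\setminus T).$$

So $T\cup X^0$ has fewer than $i$ entering edges, and $\mu(X^0\setminus T)<1/4$. Thus $\mu(T\cup X^0)<3/4$, and $T\cup X^0$ is small by (3). This proves Step 1. As $e$ was not discarded, we also have $a\in X_b$.

*Step 2: $X_u=X_v\subseteq X_b$.* Write $X=X_b$ and $R=T\cup X$. Lemma 6(1) gives $d^-(T\cap X)>d^-(X)$, so $d^-(R)<i$ by (1). Since $\mu(R)<1/2$, the set $R$ is small. Therefore

$$d^-(R)\ge d^-(X).\tag{4}$$

The set $R$ is thin and contains $v$, so it contains $u$ by (2). As $u\notin T$, we have $u\in X$.

By Lemma 6(2), the set $X'=X_u$ is defined, $X'\subseteq X$, and $d^-(X')\le d^-(X)$. By (2), we have $v\in X'$, so $X_v$ is defined and $X_v\subseteq X'$. In the same way, $u\in X_v$ and $X'\subseteq X_v$. Hence $X_v=X'$.

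*Step 3: $X'=X$.* Let $Q=T\cup X'$ and $m=m(T,X')$. The set $T\cap X'$ contains $v$ but not $u$, so $d^-(T\cap X')\ge i=d^-(T)$. By (1),

$$d^-(Q)\le d^-(X')-m\le d^-(X)-m.$$

Since $X\cup Q=R$, submodularity and (4) give

$$d^-(X\cap Q)\le d^-(X)+d^-(Q)-d^-(R)\le d^-(X)-m.$$

The set $X\cap Q$ contains $b$. Lemma 6(1) therefore forces $X\cap Q=X$, and then $m=0$.

In particular, $a\in Q$, so $a\in X'\setminus T$. If $b\notin X'$, then $e$ would be counted by $m$. Hence $b\in X'$, and Lemma 6(2) gives $X\subseteq X'$. ∎

A tail can still lie in $X_b$ for many different heads $b$. The following lemma removes this overlap.

**Lemma 8.** *There are two families $\mathcal P$ and $\mathcal Q$ of node sets such that*

1. *the members of each family are pairwise disjoint;*
2. *every member is contained in a small thin set;*
3. *all but at most $16i|W|$ edges of $N(W)$ have their support inside a member of $\mathcal P\cup\mathcal Q$.*

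*Proof.* We construct $\mathcal P$ so that at most $8i|W|$ edges of $N(W)$ with $\mu(T)\le1/2$ are exceptions. The remaining edges have $\mu(V\setminus T)<1/2$, so symmetry gives $\mathcal Q$ for them.

Put $y$ and $z$ in the same *class* if $X_y$ and $X_z$ are defined and equal. All other nodes form singleton classes. By Lemma 6(2), each $X_y$ is a union of classes. Let $D$ arise from $G$ by contracting every class.

Apply Lemma 5 to $D$ and the family of all sets $X_y$, and let $\Gamma$ be the resulting edge set. Let $\mathcal P$ consist of the strong components of $D-\Gamma$ that meet some $X_y$. Properties 1 and 2 hold.

Fix a head $b\in W$ and discard the at most $5i$ exceptions of Lemma 7. If any edge remains, then $X_b$ is defined. Every remaining edge has $a\in X_b$, and its nodes $u,v$ lie in the class of $b$.

Let $U\subseteq X_b$ be the union of the classes in $X_b$ that cannot be reached from the class of $b$ by a path of $D-\Gamma$ inside $X_b$. An edge entering $U$ either enters $X_b$, or it belongs to $\Gamma$ and has both ends in $X_b$. Hence $d^-(U)<2i$.

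Every remaining edge has $u\notin U$, so by Lemma 3(1) at most $2i$ of them have $a\in U$. Moreover, fewer than $i$ of them belong to $\Gamma$, since both of their ends lie in $X_b$. Discard both kinds.

For each edge that is left, the classes of $a$ and $b$ reach each other in $D-\Gamma$. Its support therefore lies in one member of $\mathcal P$. We discarded at most $8i$ edges per head. ∎

## 4 Size of Certificates and Preservers

We now bound the number of necessary edges. Recursing on $\mathcal P$ and $\mathcal Q$ separately would duplicate the nodes in every round. We avoid this by a second application of Lemma 5, which gives one partition that serves both families.

**Theorem 9.** *For every $i\ge1$, a digraph with $n$ nodes has at most $64\,i\,n\log n$ edges that are $i$-necessary.*

*Proof.* We show by induction on $w=|W|$ that every nonempty $W\subseteq V$ satisfies

$$|N(W)|\le 64\,i\,w\log w.$$

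For $w=1$ this holds because there are no loops. Let $w\ge2$.

**Case 1: $W$ is not unbreakable.** There is a thin set $U$ such that both $W\cap U$ and $W\setminus U$ have at most $3w/4$ nodes. After taking the complement if needed, we have $d^-(U)<i$. By (2), $U$ is a union of blocks. Lemma 4 and the induction hypothesis give

$$|N(W)|\le 3iw+64\,i\,w\log(3w/4)\le64\,i\,w\log w.$$

**Case 2: $W$ is unbreakable.** Take $\mathcal P$ and $\mathcal Q$ from Lemma 8 and discard its at most $16iw$ exceptions. Call the other edges of $N(W)$ *active*.

Let $\hat G$ arise from $G$ by contracting every block. By (2), each thin set of $G$ is also a thin set of $\hat G$. Apply Lemma 5 to $\hat G$ and the family of all small thin sets, and let $\Gamma$ be the resulting edge set.

List the strong components of $\hat G-\Gamma$ as $\Sigma_1,\dots,\Sigma_q$ in topological order. Every edge from a later component to an earlier one belongs to $\Gamma$. A *prefix* is a set of the form $\Sigma_1\cup\dots\cup\Sigma_j$, where $0\le j\le q$.

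*Claim.* For every prefix $A$ and every $W'\subseteq W$, at most $12i|W'|$ active edges in $N(W')$ have a support that is split by $A$.

To prove the claim, fix $P\in\mathcal P\cup\mathcal Q$ and a small thin set $Z\supseteq P$. We define a set $U$ as follows.

* If $d^-(Z)<i$, let $U=Z\cap A$. An edge entering $U$ either enters $Z$ or goes from $Z\setminus A$ to $Z\cap A$.
* Otherwise $d^+(Z)<i$, and we let $U=V\setminus(Z\setminus A)$. An edge entering $U$ either leaves $Z$ or goes from $Z\setminus A$ to $Z\cap A$.

Edges from $Z\setminus A$ to $Z\cap A$ belong to $\Gamma$, so there are fewer than $i$ of them by Lemma 5(2). In both cases, $U$ is a union of blocks with $d^-(U)<2i$ and $U\cap Z=A\cap Z$.

By Lemma 4, at most $6i|P\cap W'|$ edges of $N(P\cap W')$ have a support that is split by $A$. Summing over the two families of disjoint sets proves the claim.

We now separate the components by a weight-balanced binary search, starting with the whole list. Let $I$ be the current interval of the list, and let $W_I$ be the set of nodes of $W$ in its components. If $W_I$ is empty, we stop.

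Otherwise, choose $\Sigma_j$ in $I$ such that the parts of $I$ before and after $\Sigma_j$ each contain at most $|W_I|/2$ nodes of $W$. Discard the active edges in $N(W_I)$ whose support is split by one of the two prefixes ending at $\Sigma_{j-1}$ and $\Sigma_j$. By the claim, there are at most $24i|W_I|$ of them. Then recurse on the parts before and after $\Sigma_j$.

Let $s_j=|\Sigma_j\cap W|$. If $s_j>0$, then $\Sigma_j$ lies in at most $1+\log(w/s_j)$ processed intervals, because $|W_I|$ at least halves in every step. Since $\sum_j s_j=w$, the total number of edges discarded in Case 2 is at most

$$\sum_{j:\,s_j>0}s_j\bigl(40i+24i\log(w/s_j)\bigr).$$

Every edge that survives has its support in a single component $\Sigma_j$. This component meets a small thin set, so it is small by Lemma 5(1). It remains to bound the contribution of each component with $s_j>0$.

* If $\Sigma_j$ is small, then $\log(w/s_j)>2$. Its term in the sum is at most $44\,i\,s_j\log(w/s_j)$. By induction, at most $64\,i\,s_j\log s_j$ edges survive inside it.
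* If $\Sigma_j$ is not small, then no edge survives inside it. Its term is at most $s_j(40i+24i\log w)$, and $\log w\ge1$.

In both cases the contribution is at most $64\,i\,s_j\log w$. Summing over $j$ completes the induction, and $W=V$ gives the theorem. ∎

The announced bounds follow by choosing suitable requirements in Proposition 2.

**Corollary 10.** *Let $G$ be a digraph with $n$ nodes and let $k\ge1$.*

1. *Every edge-minimal $k$-certificate of $G$ has at most $64\,kn\log n$ edges.*
2. *Every edge-minimal $k$-connectivity preserver of $G$ has at most $32\,k(k+1)\,n\log n$ edges.*

*Such subgraphs can be computed in polynomial time. For every $k<n$, there is a digraph all of whose $k$-certificates have at least $kn$ edges.*

*Proof.* For part 1, let $r$ be $k$ on the pairs with $\kappa_G\ge k$ and $0$ on all other pairs. For part 2, let $r=\min\{k,\kappa_G\}$. In each case, the subgraphs in question are exactly the spanning subgraphs $H$ with $\kappa_H\ge r$. Apply Proposition 2, and then apply Theorem 9 to $H$ for each positive value $i$ of $r$.

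To compute such a subgraph, scan the edges once and delete an edge whenever $\kappa_H\ge r$ remains true. Each test takes $O(n^2)$ maximum-flow computations. An edge that cannot be deleted at its turn cannot be deleted later, so the result is edge-minimal.

For the lower bound, take the complete digraph, which is $k$-connected. Every node has out-degree at least $k$ in every $k$-certificate. ∎

## 5 Conclusion and Outlook

Counting necessary edges around hubs shows that directed connectivity can be preserved with near-linear size and only a polynomial dependence on $k$. For the $k$-connected components, the bound $O(kn\log n)$ is tight up to its logarithmic factor. The same proof bounds every edge-minimal network that meets symmetric connectivity requirements of value at most $k$ by $O(k^2n\log n)$ edges.

Two gaps remain. The factor $\log n$ comes from the depth of our recursion, and it is known to be unnecessary for $k\le2$. The extra factor $k$ for preservers arises because we count each connectivity value separately. It is open whether $O(kn)$ edges always suffice for all values together.

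It would also be interesting to see whether Lemma 5 helps to narrow the gap between $2^k$ and $4^k$ for fault-tolerant preservers, or to treat node-disjoint paths.
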